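\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BW}{\textup{BW}}
\newcommand{\Dcyc}{{\textup{D}}^{\textup{(cyc)}}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\End}{\textup{End}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\GU}{\Gamma\textup{U}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}

\title{Sandwiched Barnes-Wall lattices by reduction modulo $\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

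\begin{document}
\maketitle

{\small
{\sc Abstract.}
Hu and Nebe found two series of universally strongly perfect lattices of dimension $2^{2m}$,
$$2\BW_{2m}^{\#}\subseteq\Gamma_J\subseteq\BW_{2m}\subseteq\Lambda_I\subseteq\BW_{2m}^{\#}.$$
A short proof of their theorem is given, including the classification, duality, discriminant groups, automorphism groups and minima of these lattices.
The reduction modulo $\sqrt2$ of the balanced Barnes-Wall lattice is a tensor power of a graded $4$-dimensional space, and the lattices arise by selecting degrees.
Their symmetry comes from the operators $(1-e)/\sqrt2$, with $e$ in the extraspecial group.
An induction on the number of tensor factors gives the exact minimum for all $I$ and $J$.
No coding theory, Lie theory or invariant theory is needed.
}

\section{Introduction}

Let $\BW_{2m}$ be the Barnes-Wall lattice \cite{BarnesWall} of dimension $2^{2m}$ and minimum $2^m$.
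Its automorphism group has a subgroup
$$\cU_m\cong 2^{1+4m}_+.\GU_{2m}(\FF_4).$$
Hu and Nebe \cite{HuNebe} proved that the $\cU_m$ invariant lattices with
$$2\BW_{2m}^{\#}\subseteq\Gamma_J\subseteq\BW_{2m}\subseteq\Lambda_I\subseteq\BW_{2m}^{\#}$$
are indexed by the sets $J\subseteq\{m,m-2,\ldots\}$ and $I\subseteq\{m-1,m-3,\ldots\}$ of non-negative integers, and that all their layers are spherical $4$-designs.
They determined the duals, the discriminant groups and the automorphism groups.
They also showed that $\min(\Lambda_I)=2^m$ if $m-1\notin I$ and $\min(\Gamma_J)=2^{m+1}$ if $m,m-2\notin J$, so that for $m\ge3$ the series contain lattices denser than $\BW_{2m}$.
These results are Theorems 7.1, 7.2 and 8.3 of \cite{HuNebe} together with the minima in Theorem 7.3 there.
We prove them for all $m\geq 1$ as Theorems \ref{class}, \ref{aut}, \ref{usp} and \ref{min}, respectively.
The last of these also gives the minimum in all remaining cases.

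The proof in \cite{HuNebe} constructs each lattice twice.
Restricting spin representations by means of highest weights gives the invariance.
Lifting chains of extended cyclic codes (Construction $\Dcyc$) and applying the BCH bound gives the minimum.
The two constructions are then matched through the eigenvalues of a Singer cycle.
The design property is taken from the invariant theory of Clifford-Weil groups, or alternatively from \cite{Tiep}, and the automorphism groups from the maximality of the unitary subgroup in the orthogonal group.
The codes have since been studied further in \cite{XJTH}, but we know of no other proof of the theorem on the lattices.

Here one construction serves all purposes, and the auxiliary description by codes is neither used nor rederived.
Following Nebe, Rains and Sloane \cite{NRS} we write
$$B=\BW_{2m}\oplus\sqrt2\,\BW_{2m}^{\#}$$
as a tensor power over $\ZZ[\sqrt2]$.
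Over $\FF_4$ the space $B/\sqrt2B$ is the $m$-th tensor power of a space with a basis of degrees $-1,0,0,1$.
The lattices are obtained by allowing only the degrees $\pm(m-k)$ with $k\in J$, respectively $k\in I$.
The identity $1-ee'=(1-e)+e(1-e')$ shows that modulo $\sqrt2$ the operator $(1-e)/\sqrt2$ depends linearly on $e\in2^{1+4m}_+$.
This yields operators that raise and lower the degree, and they control the action of $\cU_m$ (Section \ref{sec:mod}).

Several ingredients are borrowed.
That the two halves of $B/\sqrt2B$ are spin modules is known (see \cite[Section 6]{HuNebe}), and Griess \cite{Griess} makes systematic use of the maps $1-e$ on Barnes-Wall lattices.
Lemma \ref{fock} is the usual exterior algebra model of a spin module \cite{Chevalley}.
Proposition \ref{bound} refines the familiar induction over blocks of coordinates \cite{Forney}, for recent uses of which see \cite{KS,CHHY}.
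The averaging in Section \ref{sec:usp} is a standard technique for Clifford groups (cf.\ \cite{Zhu,HFGW}).
The computation of the discriminant groups from the duality and the first step in the proof of Theorem \ref{aut} are as in \cite{HuNebe}.
All these arguments are given in full.
We quote only the classical description of $\Aut(\BW_{2m})$, on which the definition of $\cU_m$ rests, and two textbook facts on Hermitian spaces.

\section{Preliminaries}

Throughout, $n:=2^{2m}$, $\FF_4=\{0,1,\omega,\omega^2\}$ and $\cV:=\FF_4^m$.
For an $\FF_2$-space $X$ we write $\FF_4X:=\FF_4\otimes X$, and a bar denotes Galois conjugation on $\FF_4X$.

\subsection{The balanced Barnes-Wall lattice}

Let $(b_v\mid v\in\cV)$ be an orthogonal basis of $\RR^n$ with $(b_v,b_v)=2^{-m}$.
The basis $(1,\omega)$ of $\FF_4$ identifies $\cV$ with $\FF_2^{2m}$ and $\RR^n$ with $(\RR^2)^{\otimes2m}$, where $\RR^2$ carries $1/\sqrt2$ times the standard inner product.
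Let $P\subset\RR^2$ be the $\ZZ[\sqrt2]$-lattice with basis $(\sqrt2,0),(1,1)$.
Its Gram matrix $\left(\begin{smallmatrix}\sqrt2&1\\1&\sqrt2\end{smallmatrix}\right)$ has determinant $1$, so
$$B=B_m:=P^{\otimes2m}$$
is a unimodular $\ZZ[\sqrt2]$-lattice (cf.\ \cite[Section 5]{NRS}).
Its product basis consists of the vectors $\sqrt2^{\,2m-\dim U}\sum_{v\in U}b_v$ of norm $2^m$, where $U$ runs through the coordinate subspaces of $\FF_2^{2m}$.

Hence $B=L_+\oplus L_-$, where $L_+$ and $L_-$ consist of the vectors of $B$ with all coordinates in $\ZZ$, respectively in $\sqrt2\ZZ$.
We call the elements of $L_+\cup L_-$ \emph{pure}.
Multiplying suitable product basis vectors by $\sqrt2$ gives a $\ZZ$-basis of $L_\pm$, so both are even lattices for $m\geq1$.
For $L_+$ this is the basis that defines $\BW_{2m}$ in \cite{BarnesWall} and \cite[Definition 5.1]{HuNebe}.
As $B$ is unimodular and $\sqrt2L_-\subseteq L_+$, a rational vector $y$ satisfies $\sqrt2y\in B$ if and only if $(y,L_+)\subseteq\ZZ$. Thus
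$$L_+=\BW_{2m},\qquad L_-=\sqrt2\,\BW_{2m}^\#,\qquad 2L_\pm^\#=\sqrt2L_\mp .$$
We write $[x]$ for the class of $x\in B$ in the $\FF_2$-space
$$S:=B/\sqrt2B=S_+\oplus S_-,\qquad S_\pm:=L_\pm/2L_\pm^\# .$$
The inner product induces a non-degenerate bilinear form on $S$.
Half of the product basis lies in each of $L_\pm$, so $\dim S_\pm=n/2$ and $\det L_\pm=2^{n/2}$.

For $m=1$ we write $b_2,b_3$ for $b_\omega,b_{\omega^2}$. The product basis of $B_1$ is
$$u_0=2b_0,\quad u_1=\sqrt2(b_0+b_1),\quad u_2=\sqrt2(b_0+b_2),\quad u_3=b_0+b_1+b_2+b_3 .$$
Let $\eta$ be the isometry $b_v\mapsto b_{\omega v}$. For $m=1$ it fixes $u_0$ and $u_3$, and
\begin{equation}\label{eta}
\eta u_1=u_2,\qquad \eta u_2=\sqrt2(u_0+u_3)-u_1-u_2 .
\end{equation}
So $\eta$ preserves $B_m=B_1^{\otimes m}$, and hence $L_\pm$, for all $m$.

\subsection{The group $\cU_m$}

The extraspecial group $\cE\cong2^{1+4m}_+$ consists of the isometries
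$$b_v\mapsto\pm(-1)^{\ell(v)}b_{v+a}\qquad(a\in\cV,\ \ell\in\Hom(\cV,\FF_2)).$$
It is generated by the maps $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x,-y)$ on the single factors $\RR^2$.
The space $Q:=\cE/\{\pm1\}=\cV\oplus\Hom(\cV,\FF_2)$ carries the non-degenerate quadratic form $q(a,\ell)=\ell(a)$, whose polar form we call $\beta$.
Representatives $e_v\in\cE$ of the elements $v\in Q$ satisfy
$$e_v^2=(-1)^{q(v)},\qquad e_ve_{v'}=(-1)^{\beta(v,v')}e_{v'}e_v .$$

\begin{theorem}[\cite{Wall}, \cite{BroueEnguehard}]\label{wall}
The group $\cE$ is normal in $\cG:=\Aut(\BW_{2m})$. The conjugation action of $\cG$ on $Q$ has kernel $\cE$ and image
$$\Omega^+_{4m}(2)=\{g\in O(Q,q)\mid\dim(g-1)Q\mbox{ is even}\}.$$
\end{theorem}

\begin{definition}[{\cite[Definition 6.2]{HuNebe}}]
$\cU_m:=N_{\cG}(\cE\langle\eta\rangle)$.
\end{definition}

On $Q$ we have $\eta^2+\eta+1=0$. Therefore
$$\FF_4Q=W\oplus\overline W,$$
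where $W$ is the $\omega$-eigenspace of $\eta$, of dimension $2m$, and $\cU_m$ is the stabiliser in $\cG$ of the unordered pair $\{W,\overline W\}$.
Extend $q$ and $\beta$ to $\FF_4Q$.
For $w\in W$ we have $q(w)=q(\eta w)=\omega^2q(w)$, so $q$ vanishes on $W$, and likewise on $\overline W$.
Hence $h(w,w'):=\beta(w,\overline{w'})$ is a non-degenerate Hermitian form on $W$.
Such a form has an orthonormal basis $w_1,\ldots,w_{2m}$, which we fix, and by Witt's theorem its unitary group $U(W)$ is transitive on the non-zero isotropic vectors (see \cite{Taylor}).

\begin{lemma}\label{unitary}
$\cU_m/\cE\cong\GU_{2m}(\FF_4)$. Every element of $U(W)$ is induced by an element of $\cU_m$, some element of $\cU_m$ interchanges $W$ and $\overline W$, and $\cU_m$ is transitive on $\Sigma:=\{0\ne v\in Q\mid q(v)=0\}$.
\end{lemma}

\begin{proof}
The bijection $W\to Q$, $w\mapsto w+\overline w$, carries multiplication by $\omega$ to $\eta$ and $h(w,w)$ to $q$.
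So the normaliser of $\langle\eta\rangle$ in $O(Q,q)$ is the semilinear unitary group.
It is generated by $U(W)$ and the map $\tau$ that conjugates the coordinates with respect to $(w_i)$; note that $\tau$ inverts $\eta$.
For $g\in U(W)$ the image of $g-1$ is an $\FF_4$-space, and the image of $\tau-1$ has $\FF_2$-dimension $2m$.
By Theorem \ref{wall} all these maps are induced by $\cG$.
\end{proof}

\section{The reduction modulo $\sqrt2$}\label{sec:mod}

Put $T=T_m:=\FF_4S$, so that $T_m=T_1^{\otimes m}$.

\subsection{The operators $(1-e)/\sqrt2$}

\begin{lemma}\label{clifford}
The group $\cE$ acts trivially on $S$.
The operators $(1-e)/\sqrt2$ with $e\in\cE$ induce a linear map $\FF_4Q\to\End(T)$, $v\mapsto\gamma_v$.
Each $\gamma_v$ maps $\FF_4S_\pm$ into $\FF_4S_\mp$, and for $g\in\cG$
$$\gamma_v^2=q(v),\qquad\gamma_v\gamma_{v'}+\gamma_{v'}\gamma_v=\beta(v,v'),\qquad g\gamma_vg^{-1}=\gamma_{gv}.$$
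\end{lemma}

\begin{proof}
The lattice $P$ consists of the pairs $(x,y)\in\ZZ[\sqrt2]^2$ with $x\equiv y\pmod{\sqrt2}$.
For the two generators $e$, the map $1-e$ sends such a pair to $(x-y)(1,-1)$ and to $\sqrt2y(0,\sqrt2)$, both in $\sqrt2P$.
So $\cE$ acts trivially on $S$.
Hence $\gamma_e:=(1-e)/\sqrt2$ preserves $B$ for all $e\in\cE$, and it maps $L_\pm$ into $L_\mp$.
We have
$$\gamma_{ee'}=\gamma_e+e\gamma_{e'},\qquad\gamma_{-1}=\sqrt2,\qquad\gamma_e^2=\tfrac12(1+e^2)-e .$$
Modulo $\sqrt2$ these say that $\gamma$ is additive, factors through $Q$, and satisfies $\gamma_v^2=q(v)$.
The second relation follows by polarisation, and the third from the definition.
Now extend scalars.
\end{proof}

\subsection{The grading}

By \eqref{eta} the vector $f:=[u_1]+\omega[u_2]\in T_1$ satisfies $\eta f=\omega f$. Conversely
\begin{equation}\label{uf}
[u_1]=\omega^2f+\omega\overline f,\qquad[u_2]=f+\overline f .
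\end{equation}

\begin{definition}
Give the basis vectors $\overline f,[u_0],[u_3],f$ of $T_1$ the degrees $-1,0,0,1$.
Let $T=\bigoplus_{d=-m}^mT^d$ be the resulting grading of $T_1^{\otimes m}$.
\end{definition}

Then $\overline{T^d}=T^{-d}$, and $\FF_4S_+$ and $\FF_4S_-$ are the parts of even and of odd degree.

\begin{lemma}\label{degree}
We have $(T^d,T^{d'})=0$ unless $d+d'=0$.
For $w\in W$ we have $\gamma_wT^d\subseteq T^{d+1}$ and $\gamma_{\overline w}T^d\subseteq T^{d-1}$.
\end{lemma}

\begin{proof}
The form on $T$ is the tensor power of the form on $T_1$.
Also $W$ is the direct sum of $m$ copies of the corresponding space for $m=1$, each acting through $\gamma$ on one tensor factor.
So we may assume $m=1$.
Then $T^d$ is the $\omega^d$-eigenspace of the isometry $\eta$ for $d=-1,0,1$, which gives the first claim.
Moreover $\gamma_w$ multiplies the eigenvalue by $\omega$ and changes the parity of the degree.
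So it raises the degree by $1$ modulo $6$, hence by exactly $1$.
Conjugation gives the claim for $\overline w$.
\end{proof}

\begin{lemma}\label{fock}
Let $s:=\overline f^{\,\otimes m}$. The vectors
$$s_A:=\Big(\prod_{i\in A}\gamma_{w_i}\Big)s\in T^{|A|-m}\qquad(A\subseteq\{1,\ldots,2m\})$$
form a basis of $T$.
Thus $T^{k-m}\cong\bigwedge^kW$, with $\gamma_w$ acting as exterior multiplication by $w\in W$.
The common kernel of the $\gamma_{\overline w}$, $w\in W$, is $T^{-m}=\FF_4s$.
\end{lemma}

\begin{proof}
By Lemma \ref{clifford} the operators $\gamma_{w_i},\gamma_{\overline w_j}$ have square zero and commute, except that $\gamma_{w_i}\gamma_{\overline w_i}+\gamma_{\overline w_i}\gamma_{w_i}=1$.
By Lemma \ref{degree} all $\gamma_{\overline w_i}$ annihilate $s$.
So $\gamma_{\overline w_i}s_A$ equals $s_{A\setminus\{i\}}$ if $i\in A$, and $0$ otherwise.
In particular $s_A\ne0$, and $\gamma_{w_i}\gamma_{\overline w_i}$ acts on $s_A$ as $1$ if $i\in A$ and as $0$ otherwise.
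The $n$ vectors $s_A$ are therefore independent, and the remaining claims follow.
\end{proof}

\subsection{The simple $\cU_m$-modules}

\begin{notation}
For $0\le k\le m$ let $Y_k\le S$ be the subspace with $\FF_4Y_k=T^{k-m}+T^{m-k}$, which exists since this sum is stable under conjugation.
Its dimension is $d_k:=2\binom{2m}k$ for $k<m$, and $d_m:=\binom{2m}m$.
Let $M_+$ and $M_-$ be the sets of $k\in\{0,\ldots,m\}$ with $m-k$ even, respectively odd.
\end{notation}

\begin{proposition}\label{simple}
$S_\pm$ is the orthogonal sum of the $Y_k$ with $k\in M_\pm$.
The $Y_k$ are self-dual, absolutely irreducible and pairwise non-isomorphic $\FF_2\cU_m$-modules.
\end{proposition}

\begin{proof}
By Lemma \ref{fock}, $T^{k-m}$ is obtained by applying $k$ operators from $W$ to the common kernel of the operators from $\overline W$.
By conjugation $T^{m-k}$ has the same description with $W$ and $\overline W$ exchanged.
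So $g\in\cU_m$ preserves or interchanges $T^{k-m}$ and $T^{m-k}$ according as it preserves or interchanges $W$ and $\overline W$.
Hence $Y_k$ is invariant.
By Lemma \ref{degree} the sum is orthogonal, so each $Y_k$ is non-degenerate and thus self-dual.

If $g$ preserves $W$, then $gs=\lambda(g)s$ for a scalar $\lambda(g)$, and $g$ acts on $T^{k-m}$ as $\lambda(g)\bigwedge^k(g|_W)$.
By Lemma \ref{unitary}, $g|_W$ may be any monomial matrix in the basis $(w_i)$.
The elements $g$ that induce diagonal matrices $(t_i)\in(\FF_4^*)^{2m}$ act on the $s_A$ through the pairwise distinct characters $\lambda(g)\prod_{i\in A}t_i$.
So the $Y_k$ are pairwise non-isomorphic, and over any extension field of $\FF_4$ every submodule of $T$ is spanned by some of the $s_A$.
The permutation matrices are transitive on the lines $\FF_4s_A$ with $|A|$ fixed, and some element of $\cU_m$ interchanges $T^{k-m}$ and $T^{m-k}$.
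So $Y_k$ is absolutely irreducible.
\end{proof}

\section{The invariant sandwiched lattices}

\subsection{Classification and duality}

\begin{definition}
For $K\subseteq M_\pm$ let $L_\pm(K):=\{x\in L_\pm\mid[x]\in\bigoplus_{k\in K}Y_k\}$. Put
$$\Gamma_J:=L_+(J)\quad(J\subseteq M_+),\qquad\Lambda_I:=\tfrac1{\sqrt2}L_-(I)\quad(I\subseteq M_-).$$
\end{definition}

\begin{theorem}\label{class}
\begin{itemize}
\item[(a)] The $\cU_m$ invariant lattices between $2\BW_{2m}^\#$ and $\BW_{2m}$ are exactly the $\Gamma_J$, and those between $\BW_{2m}$ and $\BW_{2m}^\#$ are exactly the $\Lambda_I$. Moreover
$$\Gamma_J/2\BW_{2m}^\#\cong\bigoplus_{k\in J}Y_k,\qquad\Lambda_I/\BW_{2m}\cong\bigoplus_{k\in I}Y_k .$$
\item[(b)] $2\Gamma_J^\#=\Gamma_{M_+\setminus J}$ and $\Lambda_I^\#=\Lambda_{M_-\setminus I}$.
\item[(c)] The lattice $L=L_\pm(K)$, that is $\Gamma_K$ or $\sqrt2\Lambda_K$, is even, and
$$L^\#/L\cong(\ZZ/2\ZZ)^{2^{2m-1}}\oplus(\ZZ/4\ZZ)^{r},\qquad r:=\sum_{k\in M_\pm\setminus K}d_k .$$
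\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{simple} the submodules of $S_\pm$ are the sums of some of the $Y_k$, which is (a).
The lattice $L':=2L^\#$ lies between $2L_\pm^\#$ and $L_\pm$, and its image in $S_\pm$ is the orthogonal complement of $[L]$.
So $L'=L_\pm(M_\pm\setminus K)$, which is (b).

As a sublattice of $L_\pm$ of index $2^r$, the lattice $L$ is even of determinant $2^{n/2}4^r$.
We have $4L^\#\subseteq2L_\pm\subseteq L$, and $2(L^\#/L)=(L+L')/L=L_\pm/L$ has order $2^r$. This gives (c).
\end{proof}

\subsection{The automorphism groups}

For $K=\emptyset$ and $K=M_\pm$ we recover $\BW_{2m}$ and its dual up to scaling. All other lattices have the same group.

\begin{theorem}\label{aut}
If $\emptyset\ne J\subsetneq M_+$, then $\Aut(\Gamma_J)=\cU_m$. If $\emptyset\ne I\subsetneq M_-$, then $\Aut(\Lambda_I)=\cU_m$.
\end{theorem}

\begin{proof}
Let $L=L_\pm(K)$ with $\emptyset\ne K\subsetneq M_\pm$ and let $g\in\Aut(L)$.
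Then $g$ preserves $L'=2L^\#$ and $L+L'=L_\pm$, so $g\in\cG$.
For $v,v'\in\FF_4Q$ write $v\sim v'$ if $\gamma_v\gamma_{v'}$ maps each of $\FF_4[L]$ and $\FF_4[L']$ into itself.
This relation is preserved by $g$.
Write $v=x+y$ and $v'=x'+y'$ with $x,x'\in W$ and $y,y'\in\overline W$. We claim that
$$v\sim v'\iff x\wedge x'=0\mbox{ and }y\wedge y'=0 .$$
The operator $\gamma_v\gamma_{v'}$ is the sum of $\gamma_x\gamma_{x'}$, of degree $2$, of $\gamma_y\gamma_{y'}$, of degree $-2$, and of terms of degree $0$. This gives ``$\Leftarrow$''.
For the converse choose $k,k+2\in M_\pm$ such that exactly one of them lies in $K$.
If $v\sim v'$, then $\gamma_x\gamma_{x'}$ must vanish on $T^{k-m}\cong\bigwedge^kW$.
As $k+2\le\dim W$, this forces $x\wedge x'=0$. The conjugate argument gives $y\wedge y'=0$.

So the space $\{v'\mid v\sim v'\}$ has dimension $2$ if $v\notin W\cup\overline W$, and dimension at least $2m+1$ otherwise.
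Hence $g$ preserves $W\cup\overline W$. It then permutes the two subspaces, that is, $g\in\cU_m$.
\end{proof}

\subsection{The minimum}

Put $F^t:=\bigoplus_{|d|\ge t}T^d$ and $(c_0,c_1,c_2,c_3):=(2,2,3,4)$.

\begin{proposition}\label{bound}
Let $0\le t\le3$. If $0\ne x\in B_m$ is pure and $[x]\in F^t$, then $(x,x)\ge c_t2^{m-1}$.
\end{proposition}

\begin{proof}
We use induction, starting with $B_0=\ZZ[\sqrt2]$ and $T=T^0$.
There $x\in\ZZ\cup\sqrt2\ZZ$, so $x^2\ge1$; and if $t\ge1$, then $[x]=0$, so $x^2\ge2$.

Let $m\ge1$. As $c_1=c_0$ we may assume $t\ne1$.
Write $x=\sum_{i=0}^3u_i\otimes x_i=\sum_{i=0}^3b_i\otimes z_i$ with $x_i\in B_{m-1}$. The blocks
$$z_0=2x_0+\sqrt2(x_1+x_2)+x_3,\quad z_1=\sqrt2x_1+x_3,\quad z_2=\sqrt2x_2+x_3,\quad z_3=x_3$$
are pure, and $(x,x)=\frac12\sum(z_i,z_i)$.
The translations and $\eta$, acting on the first factor $B_1$ only, preserve $L_\pm$ and the grading, and they permute the four blocks as the alternating group.
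So we may assume that the non-zero blocks are $z_0,\ldots,z_{j-1}$. By \eqref{uf},
$$[x]=[u_0]\otimes[x_0]+[u_3]\otimes[x_3]+f\otimes(\omega^2[x_1]+[x_2])+\overline f\otimes(\omega[x_1]+[x_2]).$$
The first factors form a homogeneous basis of $T_1$, so each of the four terms lies in $F^t$.
Hence $[x_0],[x_3]\in F^t$ and $[x_1],[x_2]\in F^{t'}$, where $t':=\max(t-1,0)$.
In each case the induction hypothesis now gives $(x,x)\ge2c_t2^{m-2}$.
\begin{itemize}
\item If $j=4$, then all four blocks have the class $[x_3]\in F^t$.
\item If $j=3$, then $x_3=0$, and $(x,x)$ is the sum of the norms of the three pure vectors $z_i/\sqrt2$.
Their classes $[x_1]+[x_2]$, $[x_1]$, $[x_2]$ lie in $F^{t'}$, and $3c_{t'}\ge2c_t$.
\item If $j=2$, then $x_2=x_3=0$, and $(x,x)$ is the sum of the norms of the two pure vectors $z_i/\sqrt2$, both of class $[x_1]$.
Every degree $d$ that occurs in $[x_1]$ satisfies both $|d+1|\ge t$ and $|d-1|\ge t$. Since $t\ne1$, this implies $[x_1]\in F^t$.
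\item If $j=1$, then $x=u_0\otimes x_0$ with $x_0$ pure, and $(x,x)=2(x_0,x_0)$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{min}
For all $J\subseteq M_+$ and $I\subseteq M_-$,
$$\min(\Gamma_J)=\begin{cases}2^m&m\in J\\3\cdot2^{m-1}&m\notin J,\ m-2\in J\\2^{m+1}&m,m-2\notin J,\end{cases}
\qquad
\min(\Lambda_I)=\begin{cases}2^{m-1}&m-1\in I\\2^m&m-1\notin I.\end{cases}$$
\end{theorem}

\begin{proof}
The lower bounds are Proposition \ref{bound}, with $t=0,2,3$ for $\Gamma_J$ and $t=0,3$ for $\sqrt2\Lambda_I$.
By \eqref{uf} the vector $y:=u_1\otimes u_1-u_2\otimes u_2$ has class $\omega^2f\otimes f+\omega\overline f\otimes\overline f$, and its norm is $4+4-2=6$. So
$$u_0^{\otimes m},\qquad u_1\otimes u_0^{\otimes(m-1)},\qquad y\otimes u_0^{\otimes(m-2)}\quad(m\ge2)$$
are pure vectors of norms $2^m$, $2^m$, $3\cdot2^{m-1}$ with non-zero classes in $Y_m$, $Y_{m-1}$, $Y_{m-2}$.
Multiplying the first two by $\sqrt2$ gives vectors of norm $2^{m+1}$ in $L_-(\emptyset)$ and $L_+(\emptyset)$.
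So all bounds are attained.
\end{proof}

\begin{corollary}
Let $m\ge3$ and $I_0:=M_-\setminus\{m-1\}$. Then $\Lambda_{I_0}$ is denser than $\BW_{2m}$, and it is the densest of all $\Gamma_J$ and $\Lambda_I$.
\end{corollary}

\begin{proof}
The lattice $\Lambda_{I_0}$ properly contains $\BW_{2m}$ and has the same minimum.
Among the $L_\pm(K)$ with given sign and minimum the largest is densest, and $L_+$ and $L_-$ are equally dense.
So it remains to compare $K=I_0$, $M_+\setminus\{m,m-2\}$ and $M_+\setminus\{m\}$.
The binary logarithms of their densities relative to $\BW_{2m}$ are
$$\tfrac n2-d_{m-1},\qquad\tfrac n2-d_m-d_{m-2},\qquad\tfrac n2\log_2\tfrac32-d_m .$$
The first is the largest, because $d_m+d_{m-2}-d_{m-1}=\frac{(m-1)(m-2)}{(m+1)(m+2)}d_m>0$ and
$d_{m-1}-d_m=\frac{m-1}{m+1}d_m\le\frac{m-1}{m+1}\frac n{\sqrt{\pi m}}<\frac n5<\frac n2\log_2\frac43$.
\end{proof}

\section{Strong perfection}\label{sec:usp}

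A finite subset of a sphere is a \emph{spherical $4$-design} if every polynomial of degree at most $4$ has the same mean over the set as over the sphere.
A lattice is \emph{universally strongly perfect} if for each norm $a>0$ that occurs, its vectors of norm $a$ form such a design (cf.\ \cite{Venkov}).

\begin{theorem}\label{usp}
Every $\cU_m$-orbit on $\RR^n\setminus\{0\}$ is a spherical $4$-design. Hence every $\cU_m$ invariant lattice, in particular each $\Gamma_J$ and each $\Lambda_I$, is universally strongly perfect.
\end{theorem}

\begin{proof}
The elements of $\cE\setminus\{\pm1\}$ have trace zero.
So the $n^2$ maps $e_v$, $v\in Q$, form an orthogonal basis of $\End(\RR^n)$ for the form $\textup{tr}(ab^{\top})$, and each has norm $n$.
Put $p_v(x):=(x,e_vx)$. Parseval's identity for the maps $z\mapsto(z,x)x$ and $z\mapsto(z,y)y$ reads
\begin{equation}\label{parseval}
(x,y)^2=\frac1n\sum_{v\in Q}p_v(x)p_v(y).
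\end{equation}
If $q(v)=1$, then $e_v$ is skew and $p_v=0$.
The other $e_v$ form a basis of the symmetric maps, so $|\Sigma|=\frac12n(n+1)-1=\frac12(n-1)(n+2)$.
Taking $y=x$ in \eqref{parseval} gives
\begin{equation}\label{sum}
\sum_{v\in\Sigma}p_v(x)^2=(n-1)(x,x)^2 .
\end{equation}
Now $p_v(gx)^2=p_{g^{-1}v}(x)^2$, and $\cU_m$ is transitive on $\Sigma$ by Lemma \ref{unitary}.
So for $v\in\Sigma$ the mean of $p_v(gx)^2$ over $g\in\cU_m$ is $\frac2{n+2}(x,x)^2$.

Square \eqref{parseval} and average over $\cE$. Since $p_v(e_{v'}x)=(-1)^{\beta(v,v')}p_v(x)$, the mixed terms cancel and
$$\frac1{|\cE|}\sum_{e\in\cE}(ex,y)^4=\frac1{n^2}\Big((x,x)^2(y,y)^2+\sum_{v\in\Sigma}p_v(x)^2p_v(y)^2\Big).$$
Replace $x$ by $gx$, average over $\cU_m$, and apply \eqref{sum} to $y$. This gives
$$\frac1{|\cU_m|}\sum_{g\in\cU_m}(gx,y)^4=\frac1{n^2}\Big(1+\frac{2(n-1)}{n+2}\Big)(x,x)^2(y,y)^2=\frac{3(x,x)^2(y,y)^2}{n(n+2)},$$
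which is the mean of $(\,\cdot\,,y)^4$ over the sphere through $x$.
These fourth powers span the forms of degree $4$, and on the sphere every even polynomial of degree at most $4$ agrees with such a form.
Odd polynomials have mean zero because $-1\in\cU_m$.
Finally, each layer of an invariant lattice is a disjoint union of orbits.
\end{proof}

\section{Examples in dimensions 16 and 64}

For $m=2$ we have $(d_0,d_1,d_2)=(2,8,6)$, and for $m=3$ we have $(d_0,\ldots,d_3)=(2,12,30,20)$.
Theorems \ref{class} and \ref{min} give the following values, which agree with the computations in \cite[Section 9]{HuNebe}.
$$\begin{array}{|c|c|c|c|}
\hline
\mbox{dimension}&\mbox{lattice}&\mbox{discriminant group}&\min\\
\hline
16&\Gamma_{\{2\}}&(\ZZ/2\ZZ)^8\oplus(\ZZ/4\ZZ)^2&4\\
16&\Gamma_{\{0\}}&(\ZZ/2\ZZ)^8\oplus(\ZZ/4\ZZ)^6&6\\
\hline
64&\Gamma_{\{3\}}&(\ZZ/2\ZZ)^{32}\oplus(\ZZ/4\ZZ)^{12}&8\\
64&\Gamma_{\{1\}}&(\ZZ/2\ZZ)^{32}\oplus(\ZZ/4\ZZ)^{20}&12\\
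64&\sqrt2\Lambda_{\{2\}}&(\ZZ/2\ZZ)^{32}\oplus(\ZZ/4\ZZ)^{2}&8\\
64&\sqrt2\Lambda_{\{0\}}&(\ZZ/2\ZZ)^{32}\oplus(\ZZ/4\ZZ)^{30}&16\\
\hline
\end{array}$$

\end{document}
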